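# Weak localization and conductance fluctuations in band asymmetric metals with any number of Fermi points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly disordered one-dimensional metals with $\epsilon_k\neq\epsilon_{-k}$, allowing any number of Fermi points and arbitrary Fermi velocities. For one pair of Fermi points, we treat impurity scattering to all orders and show that the proposed cutoff of weak localization by the velocity mismatch is absent. Suppression requires at least two pairs. The leading interference correction is then linear in the dephasing time and is removed by a mismatch of Fermi momenta; we compute this correction and the one that survives. For long coherent wires, we obtain the variance of the log-conductance in closed form for all velocities. It exceeds the one-parameter scaling value unless all copropagating modes have equal speeds.

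## I. Introduction

Weak localization (WL) is the reduction of the conductivity by interference between paths that visit the same impurities in different orders. In one dimension (1D), it grows with the coherence length until the metal becomes an Anderson insulator [1,2]. For a symmetric band with two Fermi points, the full crossover is described by Berezinskii's equations [2,3]. Its perturbative end, where the dephasing time $\tau_\phi$ is shorter than the elastic time $\tau$, has been analyzed for a chain [4] and for a ladder with equal velocities [5].

In the insulating regime, scaling theory asserts that one parameter fixes the distribution of the conductance $g$, with $\mathrm{var}\ln g=-2\langle\ln g\rangle$. This holds for a single channel and for many equivalent channels [6,7], apart from anomalies near band edges and band centers [8]. Inequivalent channels are much harder. Localization lengths are known for two time-reversal symmetric chains with different velocities [9], and for many channels under a random phase assumption [10]. Recently, the Lyapunov spectrum was found exactly for identical channels with matrix white noise, with inequivalent channels left as an open problem [11]. We are not aware of a formula for $\mathrm{var}\ln g$ with unequal velocities.

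Band asymmetric metals (BAMs), which break both time reversal and inversion, generically have no two velocities equal. Arora, Singh and Hosur [12] summed the Cooperon ladder for a BAM with two Fermi points and found

$$\sigma^{\rm WL}\propto-\left(\frac{l}{l_\phi}+\frac{\delta v^2}{4\bar v^2}\right)^{-1/2}.\tag{1}$$

Here $l$ and $l_\phi$ are the mean free path and coherence length, $\bar v$ is the mean speed, and $\delta v\ll\bar v$ is the mismatch. They concluded that asymmetry cuts off WL as $l_\phi\to\infty$. However, Eq. (1) is not small compared with the Drude conductivity where it is meant to apply, so the omitted diagrams matter.

In this work, we remove the restrictions to ladder diagrams, small $\delta v$ and two Fermi points. Section II gives the conductivity, corrects Eq. (1), and identifies where suppression does occur. Section III gives the exact log-normal law of the conductance. Section IV applies the results to the zigzag chain of Ref. [12], and Section V discusses experiments. The appendices contain the model and all derivations.

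## II. General conductivity correction

Consider $N$ right movers with speeds $v_i$ and $N$ left movers with speeds $u_i$, in a potential with $\langle U(x)U(x')\rangle=\Delta\,\delta(x-x')$. We set $\hbar=1$, measure conductivities in units of $e^2/h$, and define

$$S=\sum_i(v_i+u_i),\quad A_R=\sum_i\frac1{v_i},\quad A_L=\sum_i\frac1{u_i},\quad A=A_R+A_L.$$

The Born lifetime is $\tau=1/(\Delta A)$ and the Drude conductivity is $\sigma_D=S\tau$. All results refer to the standard weak-disorder model with phenomenological dephasing, specified in Appendix A.

Our first result replaces Eq. (1). In a nearly symmetric band, let $Q_i$ be the sum of the Fermi momenta of the $i$th right and left movers. For $\tau_\phi\ll\tau$,

$$\sigma-\sigma_D=-\frac4{A^2}\sum_{i<j}\Big(\frac1{v_i}-\frac1{v_j}\Big)\Big(\frac1{u_i}-\frac1{u_j}\Big)\frac{q_{ij}}{q_{ij}^2+(Q_i-Q_j)^2}+O(\tau_\phi^2/\tau),\tag{2}$$

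where $q_{ij}=(v_i^{-1}+v_j^{-1}+u_i^{-1}+u_j^{-1})/2\tau_\phi$. Asymmetry suppresses this term once $|Q_i-Q_j|\gg q_{ij}$. For a generic BAM, whose Fermi momenta are nonresonant (Appendix A), what remains is

$$\sigma-\sigma_D=-\frac{2A_RA_L}{A^3}\,\frac{\tau_\phi^2}{\tau}+O(\tau_\phi^3/\tau^2).\tag{3}$$

Thus, for $N\ge2$, asymmetry lowers WL by a full power of $\tau_\phi/\tau$. The term in Eq. (2) comes from two impurities and vanishes for the equal velocities of Ref. [5]. Two-impurity diagrams were studied for two-dimensional subbands in Ref. [13]. For $N=1$ and $v=u$, Eq. (3) reproduces the relative correction $-\frac18(\tau_\phi/\tau)^2$ of Ref. [4].

For $N=1$, the sum in Eq. (2) is empty and we can go to all orders. Define

$$\kappa=\frac{v-u}{v+u}=\frac{\delta v}{2\bar v},\qquad y=\frac{v+u}{\Delta\tau_\phi}=\frac{4\tau/\tau_\phi}{1-\kappa^2}.$$

Then $\sigma_D/\sigma=\mathcal R(y,\kappa)$, where $\mathcal R$ is given exactly by Eq. (B5). For every $|\kappa|<1$,

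$$\mathcal R(y,\kappa)=1+\frac2{y^2}+O(y^{-3})\qquad(y\to\infty),\tag{4}$$

$$\mathcal R(y,0)\ge\frac1{8y},\qquad\left|\frac{\mathcal R(y,\kappa)}{\mathcal R(y,0)}-1\right|\le4\kappa^2y^2\qquad(y\le1).\tag{5}$$

At fixed disorder and mean speed, the leading relative WL correction is therefore independent of $\delta v$. As $l_\phi\to\infty$, the conductivity vanishes and the relative effect of $\delta v$ vanishes too. This is the limit in which Eq. (1) predicts that $\delta v$ dominates.

The cutoff in Eq. (1) comes from forward scattering, which is a pure gauge in 1D [3]. The ladder approximation does not respect this invariance: after forward scattering is gauged away, the same ladder is massless for every $\delta v$ (Appendix A).

## III. Conductance fluctuations

We now remove dephasing and consider the Landauer conductance $g$ of a wire of length $L$. Define

$$w_i=\frac1S\frac{\prod_j(v_i+u_j)}{\prod_{m\ne i}(v_i-v_m)},\qquad \tilde w_j=\frac1S\frac{\prod_i(v_i+u_j)}{\prod_{m\ne j}(u_j-u_m)},$$

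$$\mathcal D=\sum_i\Big(\frac1{v_i}\frac\partial{\partial v_i}+\frac1{u_i}\frac\partial{\partial u_i}\Big).$$

**Theorem.** *For a nonresonant band with any $N$ and any speeds, $\ln g$ is asymptotically Gaussian as $L\to\infty$, with*

$$-\lim\frac{\langle\ln g\rangle}L=\Delta\,\mathcal D\ln S=\frac1{\sigma_D},\tag{6}$$

$$\lim\frac{\mathrm{var}\ln g}L=2\Delta\,\mathcal D\sum_{i,j}w_i\tilde w_j\ln(v_i+u_j).\tag{7}$$

*Coinciding speeds are understood as limits. The ratio of Eq. (7) to Eq. (6) is at least $2$. It equals $2$ if and only if all $v_i$ are equal and all $u_j$ are equal.*

The essential statement is Eq. (7). The mean, obtained along the way, gives the localization length $\xi=2\sigma_D$. This is the relation familiar from thick wires without time reversal [7], and its logarithmic-derivative form parallels Ref. [11].

For $N=1$, the two rates are $\Delta/vu$ and $2\Delta/vu$, as in a symmetric metal of speed $\sqrt{vu}$. For $N\ge2$, one-parameter scaling generically fails at arbitrarily weak disorder, away from any band edge.

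The violation can be large. Take $N=2$ with one slow pair, $v_2\sim u_2\ll v_1,u_1$. To first order in the slow speeds,

$$w_2=-\frac{u_1(v_2+u_2)}{v_1S},\qquad \tilde w_2=-\frac{v_1(v_2+u_2)}{u_1S},$$

while $w_1=1-w_2$ and $\tilde w_1=1-\tilde w_2$. Derivatives with respect to the slow speeds dominate $\mathcal D$, so

$$\frac{\mathrm{var}\ln g}{-\langle\ln g\rangle}\to2\left[\frac{u_1}{v_1}\ln\Big(1+\frac{v_1}{u_1}\Big)+\frac{v_1}{u_1}\ln\Big(1+\frac{u_1}{v_1}\Big)\right].\tag{8}$$

This equals $4\ln2\approx2.77$ for $v_1=u_1$.

To prove the theorem, we write $\ln g$ as a martingale plus a bounded term. Its variance turns out to be the $\mathcal D$-derivative of a static average, which reduces to a Wishart integral. Appendix C gives the details.

## IV. Zigzag chain

The chain of Ref. [12] has $\epsilon_k=-2t\cos k-2t'\cos(2k+\theta)-\mu$ and site energies uniform in $[-\eta,\eta]$, so $\Delta=\eta^2/3$. When it has two Fermi points, $\xi=6vu/\eta^2$, and the flux $\theta$ acts only by changing $vu$.

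When it has four Fermi points at $\theta=0$, they satisfy

$$\cos k_\pm=\frac{-t\pm\Lambda}{4t'},\qquad\Lambda^2=t^2+8t'^2-4t'\mu,\qquad v_\pm=2\Lambda|\sin k_\pm|.$$

To first order in $\theta$, $Q_\pm=-\theta(1\mp t/\Lambda)$. Equation (2) becomes a Lorentzian in the flux,

$$\sigma-\sigma_D\simeq-\Big(\frac{v_+-v_-}{v_++v_-}\Big)^2\frac{q}{q^2+4\theta^2t^2/\Lambda^2},\qquad q=\frac{v_+^{-1}+v_-^{-1}}{\tau_\phi}.\tag{9}$$

The parameters printed in Ref. [12], $t=\mu=-1$ and $t'=-1/2$, are special. At $\theta=0$ they give $\epsilon_k=2\cos k\,(1+\cos k)$, so the Fermi level touches a band extremum at $k=\pi$. For small $\theta$,

$$\epsilon_{\pi+p}\simeq\theta^2/2-(p+\theta)^2.$$

The flux thus creates a slow pair with speeds $\sqrt2|\theta|$, alongside the pair with speeds near $2$. For $\eta^2\ll|\theta|^3\ll1$, the four momenta are nonresonant, and Eqs. (6) and (8) give

$$\xi\simeq\frac{12\sqrt2\,|\theta|}{\eta^2},\qquad\frac{\mathrm{var}\ln g}{-\langle\ln g\rangle}\simeq4\ln2.\tag{10}$$

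This suggests that the reported rise of $\xi$ with $\theta$, and the poorer fit to $\eta^{-2}$ at $\theta=0$, both reflect the van Hove singularity. We have not repeated those simulations.

## V. Experiments

A test of the suppression needs at least four Fermi points coupled by disorder. The Rashba wire model of Ref. [12] conserves $\sigma_y$, so a scalar potential leaves two independent $N=1$ problems. We therefore expect no Zeeman-induced cutoff there without spin mixing.

Synthetic zigzag lattices are better suited, since the energy selects between two and four Fermi points. The Lorentzian of Eq. (9) should appear only in the latter window. In the coherent regime, transmission histograms would test Eq. (7) without a fitting parameter, because $\Delta$ cancels in the ratio of variance to mean.

## VI. Conclusions

With two Fermi points, a velocity mismatch does not cut off WL. With more, asymmetry suppresses WL through the differences $Q_i-Q_j$, leaving Eq. (3). In the localized regime, the log-conductance is Gaussian with the variance of Eq. (7), which generically violates one-parameter scaling. The conductivity at arbitrary $\tau_\phi/\tau$ for $N\ge2$, and the variance for nearly symmetric bands, remain open.

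## Appendix A: Model

Label the Fermi points by $a$, with momenta $k_a$ and signed velocities $V_a$. Linearizing gives

$$H=-iV\partial_x+h(x),\qquad V=\mathrm{diag}(v_1,\dots,v_N,-u_1,\dots,-u_N),$$

$$\langle h_{ab}(x)h_{cd}(x')\rangle=\Delta\,\delta(x-x')\,e^{-i(k_a-k_b+k_c-k_d)x}.\tag{A1}$$

The weak-disorder limit keeps only slowly varying exponentials [2,3]. We take the resulting Gaussian model, with Stratonovich white noise, as our starting point.

A band is *nonresonant* if $k_a+k_c=k_b+k_d\pmod{2\pi}$ only for $\{a,c\}=\{b,d\}$. It is *nearly symmetric* if the only other slow terms have $c=\bar a$ and $d=\bar b$, where the bar exchanges the $i$th right and left movers.

In a nonresonant band, the $h_{ab}$ with $a<b$ are independent complex white noises, independent of the diagonal. The transformation $\psi_a\to e^{-i\int h_{aa}dx/V_a}\psi_a$ removes the diagonal. It changes neither $V$ nor the law of the other entries. We may therefore set the diagonal to zero, or replace it by independent noises so that

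$$\langle h_{ab}(x)h_{cd}(x')\rangle=\Delta\,\delta_{ad}\delta_{bc}\,\delta(x-x').\tag{A2}$$

For $N=1$ and zero diagonal, the right and left movers decay at rates $\Delta/u$ and $\Delta/v$. A rung of the Cooperon ladder is then

$$\Delta\int\frac{dp}{2\pi}\frac1{(up-i\Delta/2v)(vp+i\Delta/2u)}=1,$$

whereas Ref. [12] finds $1-\kappa^2$ in the original gauge. The mass in Eq. (1) is thus gauge dependent.

Let $\gamma=1/\tau_\phi$ and $G^{R,A}=(\pm i\gamma/2-H)^{-1}$. The Kubo conductivity at frequency $i\gamma$ is

$$\hat\sigma=\int dx\,\big\langle\mathrm{tr}\,VG^R(x,0)VG^A(0,x)\big\rangle.$$

We model dephasing by events of rate $\gamma$ that conserve the current and erase all other memory. The average fraction of the current retained between events is $\gamma\hat\sigma/S$. Summing the geometric series gives

$$\frac1\sigma=\frac1{\hat\sigma}-\frac\gamma S.\tag{A3}$$

## Appendix B: Detailed calculation of the conductivity

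### 1. Noncrossing diagrams

The self-energy is $\mp i\Delta A/2$. The ladder correction to the current vertex is proportional to $\sum_a\mathrm{sgn}V_a=0$. Hence noncrossing diagrams give $\hat\sigma=S/(\gamma+1/\tau)$, and Eq. (A3) gives $\sigma=\sigma_D$. A crossed contribution $\delta\hat\sigma$ yields, at leading order in $\Delta$,

$$\sigma-\sigma_D=(\gamma\tau)^2\,\delta\hat\sigma.\tag{B1}$$

### 2. Two impurities

Let $\mathcal F=[V,H]$, so that $\mathcal F_{ab}=(V_a-V_b)h_{ab}$. As in the memory function method [14], we apply

$$(G^R)^{-1}V-V(G^A)^{-1}=i\gamma V+\mathcal F$$

and its counterpart with $R\leftrightarrow A$, $\gamma\to-\gamma$. This gives

$$\mathrm{Tr}\,VG^RVG^A=\frac{\mathrm{Tr}\,V^2(G^A-G^R)}{i\gamma}+\frac{\mathrm{Tr}\,(\mathcal FG^A\mathcal FG^R-\mathcal FVG^R+V\mathcal FG^A)}{\gamma^2}.\tag{B2}$$

At order $\Delta^2$, each crossed term is a loop of four segments $a,b,c,d$ with displacements $x,-x,x,-x$. Absorbing the phases of Eq. (A1), the free propagators are

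$$G_a^R(x)=-\frac{i}{|V_a|}\Theta(x/V_a)\,e^{ik_ax-\gamma|x/V_a|/2},\qquad G_a^A(x)=G_a^R(-x)^*.$$

If two consecutive indices agree, the step functions force one segment to be retarded and the other advanced. They then meet at a diagonal entry of $\mathcal F$, which is zero.

The remaining slow terms have $c=\bar a$ and $d=\bar b$. Segments $a$ and $\bar a$ have equal displacements and opposite velocities, so one is retarded and the other advanced. The same holds for $b$ and $\bar b$. Thus only $\mathcal FG^A\mathcal FG^R$ contributes, with one impurity vertex on each line:

$$\delta\hat\sigma=\frac{\Delta^2}{\gamma^2}\sum_{a,b}(V_{\bar b}-V_a)(V_b-V_{\bar a})\int dx\,G^R_a(x)G^R_b(-x)G^A_{\bar a}(x)G^A_{\bar b}(-x).$$

For $x>0$ we need $a=i$, $b=\bar j$, and for $x<0$ we need $a=\bar i$, $b=j$. Together these give

$$\delta\hat\sigma=-\frac{\Delta^2}{\gamma^2}\sum_{i\ne j}\frac{(v_i-v_j)(u_i-u_j)}{v_iv_ju_iu_j}\int dx\,e^{i(Q_i-Q_j)x-q_{ij}|x|}.$$

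Equation (B1) now gives Eq. (2).

### 3. One pair of Fermi points, to all orders

Remove forward scattering, normalize amplitudes to unit flux, and measure $x$ in units of $vu/\Delta=\sigma_D$. At energy $i\gamma/2$,

$$\psi_R'=-\tfrac{y}{4}(1-\kappa)\psi_R-i\zeta\psi_L,\qquad\psi_L'=\tfrac y4(1+\kappa)\psi_L+i\zeta^*\psi_R,$$

where $\zeta$ is unit complex white noise. The substitution $\psi\to e^{\kappa yx/4}\psi$ eliminates $\kappa$. In every sample, the Kubo kernel is therefore $e^{\kappa yx/2}$ times that of the symmetric problem. For completeness, we rederive the latter, which is due to Berezinskii [2].

For $x>0$, take the solution decaying to the right, and put $r_x=\psi_L(x)/\psi_R(x)$ and $t=\psi_R(x)/\psi_R(0)$. Let $r'$ be the reflection amplitude of the negative half-line. Matching at the origin gives

$$G^R(x,0)=-\frac{it}{1-r'r_0}\binom1{r_x}(1,\;r').$$

The kernel is thus $(1-|r_x|^2)|t|^2(1-|r'|^2)/|1-r'r_0|^2$. Since $r'$ is independent of the other factors and has uniform phase, the average is $\sum_mb_mP_m(x)$, where

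$$b_m=\langle|r'|^{2m}-|r'|^{2m+2}\rangle,\qquad P_m(x)=\langle(1-|r_x|^2)|t|^2|r_0|^{2m}\rangle.$$

Moving the origin a distance $ds$ to the left gives the Itô equations

$$dr_0=-(1+\tfrac y2)r_0\,ds-i(dB^*+r_0^2\,dB),\qquad dt=-(\tfrac12+\tfrac y4)t\,ds-ir_0t\,dB,$$

with $dB\,dB^*=ds$. The stationary moments $R_m=\langle|r_0|^{2m}\rangle$ obey $m(R_{m+1}+R_{m-1}-2R_m)=yR_m$. The bounded solution corresponds to an exponential law for $\lambda=|r_0|^2/(1-|r_0|^2)$, so

$$b_m=\int_0^\infty\frac{ye^{-y\lambda}\lambda^m}{(1+\lambda)^{m+1}}\,d\lambda.\tag{B3}$$

The same Itô equations give $P'=-\mathcal MP$ with $P(0)=b$. Here $\mathcal M$ is the symmetric tridiagonal matrix with quadratic form

$$\langle P|\mathcal M|P\rangle=\sum_{m\ge0}\big[(m+1)^2(P_{m+1}-P_m)^2+y(m+\tfrac12)P_m^2\big].\tag{B4}$$

The symmetric kernel is even in $x$. Integrating and using Eq. (A3),

$$f(y,\kappa)\equiv\frac{\hat\sigma}{\sigma_D}=\sum_\pm\Big\langle b\Big|\Big(\mathcal M\pm\frac{\kappa y}2\Big)^{-1}\Big|b\Big\rangle,\qquad\mathcal R=\frac1f-\frac{(1-\kappa^2)y}4.\tag{B5}$$

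### 4. Long and short coherence times

Hardy's inequality, $\sum(m+1)^2(P_{m+1}-P_m)^2\ge\frac14\sum P_m^2$, gives $\mathcal M\ge(1+2y)/4$. Equation (B3) gives

$$\|b\|^2=y^2\int_0^\infty\frac{s\,e^{-ys}}{1+s}\,ds\le y.$$

By the spectral theorem,

$$f(y,0)\le\frac{8y}{1+2y},\qquad f(y,0)\le f(y,\kappa)\le\frac{f(y,0)}{1-\varepsilon},\qquad\varepsilon=\frac{4\kappa^2y^2}{(1+2y)^2}\le\kappa^2.$$

The first bound gives $\mathcal R(y,0)\ge1/8y$ for $y\le1$. The second gives

$$-\varepsilon\,\mathcal R(y,0)\le\mathcal R(y,\kappa)-\mathcal R(y,0)\le\kappa^2y/4.$$

Together these prove Eq. (5).

For large $y$, put $\alpha=(1\pm\kappa)/2$, $d_0=\alpha y+1$ and $d_1=(1+\alpha)y+5$. Components with $m\ge2$ enter only at order $y^{-5}$. Also $b_0=1-y^{-1}+2y^{-2}-6y^{-3}+\dots$ and $b_1=y^{-1}-4y^{-2}+\dots$. Up to $O(y^{-5})$, each term of $f$ is

$$\frac{b_1^2}{d_1}+\frac{(b_0+b_1/d_1)^2}{d_0-1/d_1}=\sum_{n=1}^4\frac{(-1)^{n+1}}{y^n}\sum_{k=1}^n\frac{n!}{k!\,\alpha^k}.$$

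Adding the two signs, with $p=(1-\kappa^2)/4$,

$$f=\frac1{1+py}-\frac2{p^2y^4}+O(y^{-5}).\tag{B6}$$

This proves Eq. (4). The first term is the noncrossing result, so the crossed part is $\delta\hat\sigma=-2\Delta^3/(\gamma^4vu)+O(\Delta^4)$.

### 5. Three impurities

With the covariance (A2), a diagram with $m$ impurity lines and genus $\mathsf g$ has $m+1-2\mathsf g$ free indices. Crossed diagrams have $\mathsf g\ge1$, so through order $\Delta^3$ they involve at most two Fermi points. Their total is a sum of contributions from single modes and from pairs, each computed as if the other modes were absent.

For copropagating modes, both propagators are ordered in position and crossed diagrams vanish. Each counterpropagating pair contributes the value found from Eq. (B6). Hence

$$\delta\hat\sigma=-2\Delta^3A_RA_L/\gamma^4+O(\Delta^4),$$

and Eq. (B1) gives Eq. (3).

## Appendix C: Transfer matrix method

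### 1. Null planes

Set $\Delta=1$ by rescaling $x$, let $n=2N$, and use Eq. (A2). The transfer matrix $M$ is a Brownian motion on the group preserving $\psi^\dagger V\psi$. On functions of an $n\times p$ matrix $\Psi$ of solutions, its generator is

$$\mathcal L=\tfrac12\sum_\alpha X_\alpha^2,\qquad X_\alpha\Psi=iV^{-1}T_\alpha\Psi.$$

The $T_\alpha$ are an orthonormal basis of Hermitian matrices, so $\sum T_\alpha CT_\alpha=\mathrm{tr}\,C$ and $\sum T_\alpha\mathrm{tr}(T_\alpha C)=C$. Write $\Gamma(f,f')=\sum X_\alpha f\,X_\alpha f'$ and $\Gamma(f)=\Gamma(f,f)$.

We use null frames, $\Psi^\dagger V\Psi=0$. In flux variables $\Phi=|V|^{1/2}\Psi=\binom{\Phi_R}{\Phi_L}$, this condition reads $\Phi^\dagger J\Phi=0$ with $J=\mathrm{sgn}V$. The group $K=U(N)\times U(N)$ acts transitively on null $p$-planes, and on nested pairs of them. The induced diffusions are elliptic on compact connected manifolds, hence ergodic. Define

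$$B_p=\det\Phi^\dagger|V|\Phi,\qquad F_p=\det\Phi^\dagger\Phi,\qquad\ell_p=\ln\frac{F_p}{B_p},\qquad\beta_p=\mathcal D\ln B_p,$$

where $\mathcal D$ always acts at fixed $\Phi$. For $p=0$, all determinants equal one.

In flux variables, $M$ has singular values $e^{\pm x_j}$ with $x_1\ge\dots\ge x_N\ge0$, and $g=\sum_j\cosh^{-2}x_j$ [7]. Thus $|\ln g+2x_N|\le\ln4N$.

The growth factor of $F_p$ is at most $e^{2(x_1+\dots+x_p)}$. It is at least this value times the squared overlap of the initial plane with the top singular plane, which is null. The logarithm of that overlap is square integrable on $K$. For a stationary initial pair of nested planes, independent of $M$, it follows that

$$\ln g=-\ln\frac{F_N}{F_{N-1}}\bigg|_0^L+O(1)\quad\text{in mean square}.\tag{C1}$$

### 2. Stationary measure

Let $P=\Psi(\Psi^\dagger V^2\Psi)^{-1}\Psi^\dagger$. Then $\mathrm{tr}P=\beta_p$, $\mathrm{tr}PV=0$ and $\mathrm{tr}PV^2=p$. From $X_\alpha(\Psi^\dagger V^2\Psi)=i\Psi^\dagger[V,T_\alpha]\Psi$ we obtain

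$$\sum_\alpha X_\alpha^2(\Psi^\dagger V^2\Psi)=2n\Psi^\dagger\Psi,\qquad\sum_\alpha\mathrm{tr}\,(P[V,T_\alpha])^2=-2p\beta_p.$$

Therefore

$$\mathcal L\ln B_p=(n-p)\beta_p.\tag{C2}$$

Next, $\sum_\alpha(X_\alpha\ln B_p)T_\alpha=i[P,V]$. The vector field $\Gamma(\ln B_p,\cdot)$ therefore sends $\psi$ to $P\psi-V^{-1}PV\psi$. On any null plane containing the $p$-plane, this equals $P\psi$, which is only a change of basis with trace $\beta_p$. For such a plane of dimension $q\ge p$,

$$\Gamma(\ln B_p,\ln B_q)=\Gamma(\ln B_p,\ln F_q)=2\beta_p,\qquad\Gamma(\ln B_p,f)=0,\tag{C3}$$

where $f$ is any function of the $q$-plane alone. In particular, $\mathcal LB_p^{-(n-p)}=0$.

The measure $\delta(\Phi^\dagger J\Phi)\,d\Phi$ is group invariant and scales by $|\det C|^{2(n-p)}$ under $\Phi\to\Phi C$. Consequently, functions with the opposite scaling have a group-invariant integral over null planes. It is their average over frames with $F_p=1$, using the $K$-invariant measure $m_p$. We may integrate $X_\alpha$ by parts in this integral. Define

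$$\mu_p=Z_p^{-1}e^{(n-p)\ell_p}m_p,$$

with $Z_p$ the normalization, and denote averages over $\mu_p$ by brackets. Equation (C3) gives

$$\langle f\mathcal Lf'\rangle=-\tfrac12\langle\Gamma(f,f')\rangle\tag{C4}$$

for functions of the plane. Thus $\mu_p$ is stationary. The growth rate $\lambda_p$ of $\ln B_p$, and the dependence of $\mu_p$ on the speeds, are

$$\lambda_p=(n-p)\langle\beta_p\rangle=-\mathcal D\ln Z_p,\qquad\mathcal D\mu_p=[\lambda_p-(n-p)\beta_p]\,\mu_p.\tag{C5}$$

### 3. Martingales

Following Benoist and Quint [15], introduce the logarithmic potential

$$Y_p(\Phi)=\int\mu_p(d\Phi')\ln\frac{|\det\Phi'^\dagger J\Phi|^2}{B_p(\Phi')}=\ln B_p+\varphi_p.$$

The function $\varphi_p$ depends only on the plane. It is smooth, being the convolution on $K$ of an integrable function with a smooth density.

We have $\Phi'^\dagger JM\Phi=(M^{-1}\Phi')^\dagger J\Phi$, and $M^{-1}$ has the same law as $M$. By stationarity, the disorder average of $Y_p(M\Phi)$ is $Y_p(\Phi)+\lambda_pL$. Hence $Y_p-\lambda_px$ is a martingale.

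Equation (C1) and the martingale central limit theorem show that $\ln g$ is asymptotically Gaussian. Its mean per unit length is $-(\lambda_N-\lambda_{N-1})$, and its variance per unit length is

$$\Sigma^2=\langle\Gamma(Y_N-Y_{N-1})\rangle,\tag{C6}$$

averaged over stationary nested pairs.

Since $\mathcal L\varphi_p=\lambda_p-(n-p)\beta_p$, Eqs. (C3)–(C5) give

$$\langle\Gamma(\ln B_p+f,Y_p)\rangle=2\langle\beta_p\rangle-2\int f\,\mathcal D\mu_p$$

for any function $f$ of the plane. Let $I_p=\langle\varphi_p\rangle$. This is a symmetric double integral over $\mu_p$, so $\mathcal DI_p=2\int\varphi_p\mathcal D\mu_p-2\langle\beta_p\rangle$. Also $\mathcal D\ell_p=-\beta_p$. Choosing $f=\varphi_p$ and $f=\ell_p$ gives

$$\langle\Gamma(Y_p)\rangle=-\mathcal DI_p,\qquad\langle\Gamma(\ln F_p,Y_p)\rangle=-2\mathcal D\langle\ell_p\rangle.\tag{C7}$$

### 4. Nested planes

A null $N$-plane is the graph of a unitary matrix $r=\Phi_L\Phi_R^{-1}$. The measure $\mu_N$ is invariant under $r\to e^{i\vartheta}r$, and the phase average of $\ln|\det(1-r'^\dagger r)|$ is zero. Thus $Y_N-\ln F_N$ does not depend on the plane, and

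$$I_N\doteq2\langle\ell_N\rangle.$$

Here $\doteq$ means equality up to a constant independent of the speeds.

Let $\chi=F_{N-1}/F_N=\frac12|z|^2$, where $z$ is the last row of $\Phi_R^{-1}$. Forward scattering lies in $K$ and preserves $\chi$. Backscattering gives the Itô equation

$$dz=-z\,(i\,dW\,r+\tfrac12A_Lv^{-1}dx),$$

where $v=\mathrm{diag}(v_i)$ and the $dW_{ij}$ are independent with variances $dx/v_iu_j$. Using $rr^\dagger=1$, and writing $u=\mathrm{diag}(u_j)$,

$$\mathcal L\chi=0,\qquad\Gamma(\ln\chi)=\frac{2\,(zv^{-1}z^\dagger)(zr^\dagger u^{-1}rz^\dagger)}{|z|^4}.\tag{C8}$$

The null $N$-planes containing a given null $(N-1)$-plane $\Pi$ form a circle. They are the null lines of $\Pi^\perp/\Pi$, a space of signature $(1,1)$. The invariant integral of Sec. C2, with $n=2$ and $p=1$, defines an integral $\oint$ over this circle that commutes with $X_\alpha$. By $K$-invariance, we can normalize it so that $\oint\chi=1$ for every $\Pi$.

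Equations (C3) and (C8) give $\mathcal L(B_{N-1}^{-N-1}\chi)=0$. Integrating by parts twice, the stationary average over nested pairs is therefore $\int\mu_{N-1}\oint\chi\,(\cdot)$. Since $\oint X_\alpha\chi=0$,

$$\langle\Gamma(\ln\chi,Y_{N-1})\rangle=\langle\Gamma(\ln\chi,\ln F_{N-1})\rangle=0.\tag{C9}$$

We may thus replace $Y_N$ by $\ln F_{N-1}$ in the cross term of Eq. (C6). Equation (C7) then gives

$$\Sigma^2=\mathcal D\big[(I_N-I_{N-1})-4(\langle\ell_N\rangle-\langle\ell_{N-1}\rangle)\big].\tag{C10}$$

The inequality in the theorem also follows. Put $\omega=Y_{N-1}-\ln F_{N-1}$. Equation (C8) gives $\mathcal L\ln\chi=-\frac12\Gamma(\ln\chi)$, so by Eq. (C9),

$$\Sigma^2=2(\lambda_N-\lambda_{N-1})+\langle\Gamma(\omega)\rangle.$$

Equality with the scaling value holds exactly when $\omega$ is constant. This is equivalent to $\mathcal L\ln F_{N-1}=\lambda_N-\frac12\Gamma(\ln\chi)$ being constant. The directions of $z^\dagger$ and $rz^\dagger$ are arbitrary, so by Eq. (C8) this happens exactly when $v$ and $u$ are both scalar matrices.

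### 5. Gaussian integrals

Give $\Phi$ the weight $\delta(\Phi^\dagger J\Phi)\,e^{-\mathrm{tr}\,\Phi^\dagger|V|\Phi}$, and write $\Phi=\Phi_0C$ with $\Phi_0^\dagger|V|\Phi_0=1$. The plane has law $\mu_p$, and the law of $C^\dagger C$ does not depend on the speeds. The total mass is a constant times $Z_p$. For two independent such matrices,

$$\langle\ell_p\rangle\doteq\langle\ln\det\Phi_R^\dagger\Phi_R\rangle,\qquad I_p\doteq\langle\ln|\det\Phi'^\dagger J\Phi|^2\rangle.$$

Both averages follow from one formula. Let $c=\mathrm{diag}(c_1,\dots,c_m)$ have distinct nonzero real entries. Let $\Xi$ be $m\times q$ with $q\le m$, and let $G$ be Hermitian with eigenvalues $g_l$. Then

$$\int d\Xi\,\delta(G-\Xi^\dagger\mathrm{sgn}(c)\,\Xi)\,e^{-\mathrm{tr}\,\Xi^\dagger|c|\Xi}\propto\frac{\det\big[e_a(g_1),\dots,e_a(g_q),1,c_a,\dots,c_a^{m-q-1}\big]}{\mathrm{Van}(g)\,\mathrm{Van}(c)}.\tag{C11}$$

Here $a$ labels rows, $e_a(g)=\mathrm{sgn}(c_a)\Theta(c_ag)e^{-c_ag}$, and Van is the Vandermonde determinant. The omitted factor is independent of $g$ and $|c_a|$.

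To see this, note that the Fourier transform of the left side is proportional to $\prod_a\det(c_a-iT)^{-1}$. Inverting with the Harish-Chandra–Itzykson–Zuber integral [16] and taking residues gives

$$\frac1{\mathrm{Van}(g)}\det_{0\le k<q,\ l}\Big[\sum_a\frac{c_a^k\,e_a(g_l)}{\prod_{b\ne a}(c_a-c_b)}\Big].$$

Now multiply the matrix in Eq. (C11) on the left by $c_a^k/\prod_{b\ne a}(c_a-c_b)$, $0\le k<m$, whose determinant is $\pm1/\mathrm{Van}(c)$. The product is block triangular and reproduces this expression, since $\sum_ac_a^k/\prod_{b\ne a}(c_a-c_b)$ equals $0$ for $k<m-1$ and $1$ for $k=m-1$.

Assume distinct speeds for now, and define

$$\mathcal W(s_1,\dots,s_N)=\det(e^{-v_is_l})\det(e^{-u_js_l}),\qquad s_l\ge0.$$

This is the generalized Wishart ensemble of Ref. [17].

First apply Eq. (C11) separately to $\Phi_R$ and $\Phi_L$, which have a common Gram matrix. The eigenvalue Jacobian cancels the two factors $\mathrm{Van}(g)$. The eigenvalues of $\Phi_R^\dagger\Phi_R$ then have weight $\mathcal W$ for $p=N$, and $\mathcal W|_{s_N=0}$ for $p=N-1$. Both weights carry the same prefactor $1/\mathrm{Van}(v)\mathrm{Van}(u)$.

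Next apply it to $\Xi=(\Phi',\Phi)$ with $c=V$. The diagonal blocks of $G$ vanish, so its eigenvalues are $\pm s_l$, where $s_l$ are the singular values of $\Phi'^\dagger J\Phi$. Their Jacobian, $\prod_ls_l\prod_{l<m}(s_l^2-s_m^2)^2$, cancels $\mathrm{Van}(g)$. For $p=N$, the determinant factorizes into $\mathcal W$. For $p=N-1$, there are two extra columns, $\binom11$ and $\binom v{-u}$, and Laplace expansion gives $\partial_{s_N}\mathcal W|_{s_N=0}$.

### 6. Final result

The ensemble $\mathcal W$ is determinantal. Inverting its Cauchy Gram matrix $1/(v_i+u_j)$ gives the kernel

$$\mathcal K(s,s')=S^2\sum_{i,j}\frac{w_i\tilde w_j}{v_i+u_j}\,e^{-v_is-u_js'}.$$

The partial fraction expansion

$$\prod_j\frac{z+u_j}{z-v_j}=1+S\sum_i\frac{w_i}{z-v_i}$$

implies $\sum_iw_i=1$ and $S\sum_iw_i/(v_i+u_j)=1$, and likewise for $\tilde w$. With $E(s)=\sum w_ie^{-v_is}$ and $\tilde E(s)=\sum\tilde w_je^{-u_js}$,

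$$\mathcal K(s,0)=SE(s),\qquad\mathcal K(0,s)=S\tilde E(s),\qquad(\partial_s+\partial_{s'})\mathcal K=-S^2E(s)\tilde E(s').$$

In particular, $Z_{N-1}/Z_N\propto\mathcal K(0,0)=S$. Equation (C5) gives $\lambda_N-\lambda_{N-1}=\mathcal D\ln S=A/S$, which is Eq. (6).

Let $\rho_1(s)=\mathcal K(s,s)$ and $\rho_2(s,s')=\rho_1(s)\rho_1(s')-\mathcal K(s,s')\mathcal K(s',s)$. The one-point densities of the two ensembles with $p=N-1$ are

$$\frac{\rho_2(s,0)}{\rho_1(0)}=\rho_1(s)-SE\tilde E,\qquad\frac{\partial_{s'}\rho_2(s,s')|_{s'=0}}{\rho_1'(0)}=\rho_1(s)-2SE\tilde E-(E\tilde E)'.$$

It follows that

$$\langle\ell_N\rangle-\langle\ell_{N-1}\rangle\doteq\int_0^\infty SE\tilde E\,\ln s\,ds,$$

$$I_N-I_{N-1}\doteq2\int_0^\infty\big[2SE\tilde E+(E\tilde E)'\big]\ln s\,ds.$$

The terms containing $SE\tilde E$ cancel in Eq. (C10), leaving

$$\Sigma^2=2\mathcal D\int_0^\infty(E\tilde E)'\ln s\,ds=2\mathcal D\sum_{i,j}w_i\tilde w_j\ln(v_i+u_j).$$

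Equation (C6) is continuous in the speeds, and the last sum is a divided difference of analytic functions. The result therefore extends to coinciding speeds. Restoring $\Delta$ gives Eq. (7) and completes the proof.

## References

1. E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).
2. V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974).
3. A. A. Abrikosov and I. A. Ryzhkin, Adv. Phys. **27**, 147 (1978).
4. I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. B **75**, 085421 (2007).
5. M. P. Schneider, S. T. Carr, I. V. Gornyi and A. D. Mirlin, arXiv:1207.6337.
6. O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. **181**, 290 (1988).
7. C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).
8. L. I. Deych, A. A. Lisyansky and B. L. Altshuler, Phys. Rev. Lett. **84**, 2678 (2000); H. Schomerus and M. Titov, Phys. Rev. B **67**, 100201 (2003).
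9. H.-Y. Xie, V. E. Kravtsov and M. Müller, arXiv:1205.3278.
10. R. A. Römer and H. Schulz-Baldes, arXiv:0910.5808.
11. A. Grabsch, arXiv:2611.34455; see also Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154.
12. K. Arora, R. Singh and P. Hosur, arXiv:2302.13816.
13. N. S. Averkiev, L. E. Golub, S. A. Tarasenko and M. Willander, arXiv:cond-mat/0106130.
14. W. Götze and P. Wölfle, Phys. Rev. B **6**, 1226 (1972).
15. Y. Benoist and J.-F. Quint, Ann. Probab. **44**, 1308 (2016).
16. C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).
17. A. Borodin and S. Péché, J. Stat. Phys. **132**, 275 (2008).
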